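\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assump}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\title{Non-explosion of Brownian motion of arbitrary speed under backwards Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kuwada and Philipowski proved that Brownian motion does not explode if a family of complete metrics satisfies $\partial_t g \le \Ric$. We extend this to $\partial_t g \le \alpha \Ric$ for every $\alpha>0$, provided that for $\alpha\neq1$ the trace of $\partial_t g$ has a roughly quadratic lower bound. The bound is automatic when $\partial_t g = \alpha\Ric$. Hence Brownian motion of any speed is non-explosive under every complete backwards Ricci flow, with no curvature assumption. For each $\alpha\ne1$, examples in high dimension show that the bound cannot be dropped and that its exponent $2$ is optimal.

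The main tool is a sharp volume estimate. It shows that a complete $d$-dimensional Ricci flow has, at time $s>0$, exponential volume growth rate at most $\sqrt{(d-1)/(2s)}$.
\end{abstract}

\section{Brownian motion and the speed of the flow}

Throughout, $M$ is a connected manifold of dimension $d\ge2$ without boundary, and $(g(t))_{t\in[0,T]}$ is a family of complete Riemannian metrics, smooth on $[0,T]\times M$. By Brownian motion we mean the diffusion $X$ generated by $\frac12\Delta_{g(t)}$, as constructed in \cite{act, coulibaly}. Its law when started from $x$ at time $s$ is $P^{s,x}$. The explosion time $\zeta$ is the limit of the exit times from an exhaustion of $M$ by relatively compact open sets, an exit time being infinite if no exit occurs up to time $T$. We say that $X$ \emph{does not explode up to time $T$} if $P^{s,x}[\zeta\le T]=0$ for all $(s,x)$.

Fix $o\in M$ and write
\[
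\rho(t,x):=d_{g(t)}(o,x),\qquad B_t(r):=\{\rho(t,\cdot)<r\},\qquad V(t,r):=\vol_{g(t)}B_t(r).
\]
Gradients, traces and integrals over $M$ are taken with respect to $g(t)$.

We consider families satisfying
\begin{equation}\label{super}
\partial_t g\le\alpha\Ric
\end{equation}
for a constant $\alpha>0$. This constant is the ratio between the speed of the flow and that of the particle. Indeed, a linear time change turns the diffusion generated by $\frac1{2\alpha}\Delta_{g(t)}$ under $\partial_tg\le\Ric$ into Brownian motion under \eqref{super}.

\section{Main results}

Let $c\ge0$, and let $h:[0,\infty)\to[1,\infty)$ be non-decreasing. We shall use the following condition on the rate at which the volume element shrinks:
\begin{equation}\label{trace}
\tr\partial_tg\ge-h(\rho)-\frac c{T-t}\quad\text{on }[0,T)\times M,
\qquad\int_1^\infty\frac{dr}{\sqrt{h(r)}}=\infty .
\end{equation}

\begin{theorem}\label{main}
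Suppose that \eqref{super} holds for some $\alpha>0$. If $\alpha\ne1$, suppose also that \eqref{trace} holds for some $c$ and $h$. Then Brownian motion does not explode up to time $T$.

In particular, if $\partial_tg=\alpha\Ric$ for some $\alpha>0$, then Brownian motion does not explode up to time $T$, without any further assumption.
\end{theorem}

The case $\alpha=1$ is the theorem of Kuwada and Philipowski \cite[Theorem~1]{kp}, and we do not reprove it. The second assertion follows from the first by a result of Chen \cite[Corollary~2.3(i)]{chen}: every smooth complete solution of $\partial_sg=-2\Ric$ on $[0,S]$ satisfies $\Scal\ge-d/(2s)$. With $s=\alpha(T-t)/2$ this gives
\begin{equation}\label{chen}
\partial_tg=\alpha\Ric\quad\Longrightarrow\quad\tr\partial_tg\ge-\frac d{T-t}.
\end{equation}

The proof of Theorem~\ref{main} rests on an estimate for the volume of balls. Its simplest form is the following.

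\begin{theorem}\label{volume}
Suppose \eqref{super} and $\tr\partial_tg\ge-c/(T-t)$. Then there is a constant $C$ such that for all $t\in[0,T)$ and $r\ge1$
\[
V(t,r)\le Cr^{3+c/2}\exp\left((r+2)\sqrt{\frac{d-1}{\alpha(T-t)}}\right).
\]
\end{theorem}

Together with \eqref{chen} this yields:

\begin{corollary}\label{entropy}
Every smooth complete solution of $\partial_sg=-2\Ric$ on $[0,S]$ satisfies
\[
\limsup_{r\to\infty}\frac{\log V(s,r)}r\le\sqrt{\frac{d-1}{2s}}\qquad\text{for all }s\in(0,S].
\]
\end{corollary}

The constant is optimal. The flow starting from the hyperbolic space of curvature $-k^2$ has growth rate $(d-1)/\sqrt{k^{-2}+2(d-1)s}$, and we may let $k\to\infty$.

One would like to remove \eqref{trace} from Theorem~\ref{main} altogether. This is not possible.

\begin{theorem}\label{example}
Let $d\ge3$, $\alpha>0$ and $p$ satisfy
\[
\gamma:=\frac{(d-1)(\alpha-1)^2}{4\alpha}>1,\qquad p>2\,\frac{\gamma+1}{\gamma-1}.
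\]
Then there are $T>0$ and a smooth family $(g(t))_{t\in[0,T]}$ of complete metrics on $\R\times S^{d-1}$ satisfying \eqref{super} and $|\partial_tg|\le C(1+\rho^p)$, for which Brownian motion explodes strictly before time $T$ with positive probability.
\end{theorem}

For fixed $\alpha\ne1$ we have $\gamma\to\infty$ as $d\to\infty$. Theorems~\ref{main} and~\ref{example} therefore settle the dimension-free form of the problem.

\begin{corollary}
Let $\alpha>0$ and $p\ge0$.
\begin{enumerate}
\item Condition \eqref{super} alone implies non-explosion in all dimensions if and only if $\alpha=1$.
\item For $\alpha\ne1$, condition \eqref{super} together with $\tr\partial_tg\ge-C(1+\rho^p)$ implies non-explosion in all dimensions if and only if $p\le2$.
\end{enumerate}
\end{corollary}

\begin{remark}\hfill
\begin{enumerate}
\item The range $\alpha>0$ in Theorem~\ref{main} cannot be enlarged. A fixed stochastically incomplete metric of negative curvature (see \cite{grigoryan}) satisfies \eqref{trace}, and it satisfies \eqref{super} for every $\alpha\le0$.
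\item Section~\ref{general} extends Theorem~\ref{main} to uniformly elliptic generators in divergence form with a drift.
\item We do not determine the optimal condition on $\tr\partial_tg$ in a fixed dimension. In particular we do not know whether \eqref{super} alone suffices when $0<\gamma\le1$. We also do not treat the forward flow, that is $\partial_tg=\alpha\Ric$ with $\alpha<0$.
\end{enumerate}
\end{remark}

\section{Remarks on earlier work}

The proof in \cite{kp} bounds the drift $\partial_t\rho+\frac12\Delta\rho$ of the radial process from above. Each of the two terms involves the integral of the Ricci curvature along a geodesic, and for $\alpha=1$ these integrals cancel, as in Perelman's \cite[Lemma~8.3]{perelman}. The result has recently been used by Huang and Peng \cite{hp1,hp2} to prove pseudolocality for complete Ricci flows without curvature bounds, and \cite[Lemma~2.3]{hp1} contains a direct analytic proof for Ricci flow.

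The criteria in \cite[Section~6]{kp} and in Cheng \cite[(A1), (A2)]{cheng} also bound the radial drift pointwise. In the absence of a drift field they need a lower bound on $\Ric-\partial_tg$, or separate bounds on $\Ric$ and $\partial_t\rho$. If $\partial_tg=\alpha\Ric$ with $\alpha\ne1$, these are hypotheses on the curvature, and complete Ricci flows can have unbounded curvature at all times \cite{gt}. For $\alpha\ne1$ the cancellation leaves the term $\frac{1-\alpha}2\Delta\rho$, which we handle by integration by parts.

The iteration in Section~\ref{proofmain} is modelled on Grigor'yan's proof of his volume test for a fixed metric \cite[Section~9]{grigoryan}. A known version of that method for evolving metrics (see \cite[Theorem~2.1]{fzz}) assumes that all $g(t)$ dominate one complete metric and takes a growth bound as a hypothesis. Here there is no such reference metric, and the growth bound is a consequence of the flow.

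The closest result to Theorem~\ref{volume} that we know is due to Bamler \cite[Theorem~8.1]{bamler}. For compact Ricci flows he bounds the volume of a ball of radius $Ar$ by $Cr^de^{CA^2}$ when $r^2$ is at most of the order of the elapsed time. His constants are uniform, whereas ours depend on the geometry near $o$. Our exponent is linear in the radius, and this is what allows us to exclude explosion at the final time $T$. The evolution of volume entropy under normalised Ricci flow on closed negatively curved manifolds has been studied in \cite{manning,thompson,beh}.

\section{Proof of Theorem~\ref{volume}: Volume growth of balls}

Put $m:=d-1$. We begin with some elementary properties of $\rho$. Fix $t_0$ and $R$. For $t$ near $t_0$, the $g(t)$- and $g(t_0)$-lengths of curves in the compact closure of $B_{t_0}(2R)$ differ by a factor less than $2$, so $B_t(R)\subset B_{t_0}(2R)$. Since $[0,T]$ is compact, $\bigcup_tB_t(R)$ is relatively compact. Thus the minimising geodesics from $o$ to a compact set stay in a compact set, and $\rho$ is locally Lipschitz on $[0,T]\times M$.

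If $\sigma$ is a minimising unit-speed $g(t)$-geodesic from $o$ to $x$, its $g(t')$-length is at least $\rho(t',x)$, with equality for $t'=t$. Hence for almost every $(t,x)$
\begin{equation}\label{variation}
\partial_t\rho(t,x)=\frac12\int_0^{\rho(t,x)}\partial_tg(\dot\sigma,\dot\sigma)\,dr .
\end{equation}

As in \cite[Section~4]{kp}, choose $r_*\in(0,1)$ such that the $g(t)$-injectivity radius at $o$ exceeds $2r_*$ for all $t$. In $g(t)$-polar coordinates $(r,\xi)$ around $o$ the volume element is $J(r,\xi)\,dr\,d\xi$, where $r$ runs from $0$ to the cut distance in direction $\xi$. Off the cut locus define
\[
\Lambda(t,x):=\left(\log\frac{J(r,\xi)}{J(r_*,\xi)}\right)_+\quad\text{if }r>r_*,\qquad\Lambda(t,x):=0\quad\text{otherwise}.
\]
The next lemma keeps the quadratic term of the Riccati inequality. It says that the distance decreases quickly wherever the Jacobian is large.

\begin{lemma}\label{comparison}
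Suppose \eqref{super}. There is a constant $C_0\ge1$ with the following properties.
\begin{enumerate}
\item For all $t$, $R\ge1$ and $L\ge0$,
\begin{equation}\label{small}
\vol_{g(t)}\big(B_t(R)\cap\{\Lambda\le L\}\big)\le C_0Re^L .
\end{equation}
\item For almost every $t$ and all compactly supported Lipschitz functions $\varphi\ge0$,
\begin{equation}\label{weak}
\int_M\varphi\,\partial_t\rho^2\le\frac\alpha2\int_M\langle\nabla\varphi,\nabla\rho^2\rangle+\int_M\varphi\left(C_0(1+\rho)-\frac\alpha m\Lambda^2\right).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The volume of $B_t(r_*)$ and the function $J(r_*,\cdot)$ are bounded uniformly in $t$. On the rest of the set in \eqref{small} we have $J(r,\xi)\le e^LJ(r_*,\xi)$. This proves the first assertion.

Along a radial geodesic $\sigma$, the function $H:=\partial_r\log J=\Delta\rho$ satisfies
\[
\partial_rH+\frac{H^2}m+\Ric(\dot\sigma,\dot\sigma)\le0
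\]
up to the cut point (see \cite{chavel}). For $r>r_*$, \eqref{variation} and \eqref{super} therefore give
\[
\partial_t\rho\le\frac\alpha2\left(\int_0^{r_*}\Ric(\dot\sigma,\dot\sigma)+H(r_*)-H(r)-\frac1m\int_{r_*}^rH^2\right).
\]
The first two terms in the bracket are bounded uniformly in $t$ and $\xi$. By the Cauchy--Schwarz inequality, $\int_{r_*}^rH^2\ge\Lambda^2/r$. Multiplying by $2\rho$ and using $\Delta\rho^2=2+2\rho H$, we obtain
\begin{equation}\label{pointwise}
\partial_t\rho^2+\frac\alpha2\Delta\rho^2\le C_0(1+\rho)-\frac\alpha m\Lambda^2
\end{equation}
almost everywhere on $\{\rho>r_*\}$. The same holds on the compact set $\{\rho\le r_*\}$, where $\rho^2$ is smooth. Finally, on each ray,
\[
-\int\partial_r\varphi\cdot2rJ\,dr\le\int\varphi\,\partial_r(2rJ)\,dr=\int\varphi\,(\Delta\rho^2)J\,dr,
\]
because the boundary term $2r\varphi J$ at the cut point is non-negative. Inserting \eqref{pointwise} and integrating over $\xi$ gives \eqref{weak}.
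\end{proof}

\begin{proposition}\label{local}
Suppose \eqref{super}. There is a constant $C_1$ with the following property. Let $R\ge2$ and $0\le s<s+\delta\le T$, and let $\kappa\ge0$ be an integrable function on $[s,s+\delta]$ such that $\tr\partial_tg\ge-2\kappa(t)$ on $B_t(R)$. Then
\[
V(s,R-1)\le C_1R^3\exp\left(R\sqrt{\frac m{\alpha\delta}}+\int_s^{s+\delta}\kappa(t)\,dt\right).
\]
\end{proposition}

\begin{proof}
Define $L\ge0$ by $\frac\alpha mL^2=R^2/\delta+2C_0R$, and for $t\in[s,s+\delta]$ put
\[
\varphi:=\left(R^2\Big(1-\frac{t-s}\delta\Big)-\rho^2\right)_+,\qquad E(t):=\int_M\varphi^2 .
\]
Then $E$ is Lipschitz, $0\le\varphi\le R^2$, $\varphi$ vanishes outside $B_t(R)$, and $\langle\nabla\varphi,\nabla\rho^2\rangle\le0$. By \eqref{weak} and \eqref{small}, for almost every $t$,
\begin{align*}
E'&=-2\int_M\varphi\Big(\frac{R^2}\delta+\partial_t\rho^2\Big)+\frac12\int_M\varphi^2\tr\partial_tg\\
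&\ge\frac{2\alpha}m\int_M\varphi\,(\Lambda^2-L^2)-\kappa E
\ \ge\ -\frac{2\alpha}mL^2\,C_0R^3e^L-\kappa E .
\end{align*}
Since $E(s+\delta)=0$, it follows that
\[
E(s)\le2C_0(R^2+2C_0R\delta)R^3\exp\left(L+\int_s^{s+\delta}\kappa\right).
\]
On the other hand $\varphi(s,\cdot)\ge R$ on $B_s(R-1)$, so $E(s)\ge R^2V(s,R-1)$. It remains to note that $L\le R\sqrt{m/(\alpha\delta)}+C_0\sqrt{mT/\alpha}$.
\end{proof}

To deduce Theorem~\ref{volume} at time $s<T$, take
\[
R=r+1,\qquad\delta=(T-s)(1-1/R),\qquad\kappa(t)=\frac c{2(T-t)} .
\]
Then $\int_s^{s+\delta}\kappa=\frac c2\log R$, and $R(1-1/R)^{-1/2}\le R+1$ because $R\ge2$. \hfill$\Box$

\section{Proof of Theorem~\ref{main}: Non-explosion}\label{proofmain}

In this section we assume \eqref{super} and \eqref{trace}. Put
\[
u(t,x):=P^{t,x}[\zeta\le T],\qquad f(t,r):=\int_{B_t(r)}u(t,\cdot)^2 .
\]
We have to show that $u=0$.

\begin{lemma}\label{regular}
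The function $u$ is a smooth solution of $\partial_tu+\frac12\Delta u=0$ on $[0,T)\times M$. For every compact $D\subset M$ there is $C>0$ such that $u(t,x)\le Ce^{-1/(C(T-t))}$ on $[0,T)\times D$.
\end{lemma}

\begin{proof}
The probability of staying in a smooth relatively compact domain up to time $T$ solves the Dirichlet problem for this equation with terminal value $1$. Along an exhaustion these functions increase to $1-u$, so the first claim follows from interior parabolic estimates.

Choose $\chi\in C_c^\infty(M)$ equal to $1$ on $D$. If $X$ starts in $D$ at time $t$ and $\zeta\le T$, then $\chi(X)$ goes from $1$ to $0$ within time $T-t$. By It\^o's formula, the drift of $\chi(X)$ and the quadratic variation of its martingale part are both $O(T-t)$. So for small $T-t$ the martingale part must reach $-\frac12$, and the exponential martingale inequality gives the bound.
\end{proof}

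\begin{lemma}\label{energy}
There is a constant $C_2$ with the following property. Let $0\le s<t<T$ with $\delta:=t-s\le T-t$. Let $r\ge1$ and $k,\ell>0$ satisfy $k\ell\ge2$ and $k^2\ge h(r+\ell)$. Then
\[
f(s,r)\le C_2e^{C_2k^2\delta}\Big(f(t,r+\ell)+e^{-2k\ell}\sup_{\tau\in[s,t]}V(\tau,r+\ell)\Big).
\]
\end{lemma}

\begin{proof}
Define
\[
\psi(y):=\frac1{\cosh(k(y-r)_+)},\qquad a:=\psi(r+\ell),\qquad\eta:=(\psi-a)_+ .
\]
Then $a\le\min\{\frac12,2e^{-k\ell}\}$. On $(r,r+\ell)$ we have $0\le-\eta'\le k\psi$ and $|\eta''|\le k^2\psi$. The product $\eta\eta'$ is Lipschitz and vanishes outside this interval. Below, all these functions are evaluated at $\rho$.

Let $E(\tau):=\int_Mu^2\eta^2$ and $\varphi:=-2u^2\eta\eta'\ge0$. By Lemma~\ref{regular} and integration by parts, for almost every $\tau\in[s,t]$,
\begin{equation}\label{derivative}
-E'=-\int_M\eta^2|\nabla u|^2-2\int_Mu\eta\eta'\langle\nabla u,\nabla\rho\rangle+\int_M\varphi\,\partial_\tau\rho-\frac12\int_Mu^2\eta^2\tr\partial_\tau g .
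\end{equation}
Since $\varphi$ is supported in $\{\rho\ge1\}$, we may apply \eqref{weak} to $\varphi/(2\rho)$. This gives
\[
\int_M\varphi\,\partial_\tau\rho\le\frac\alpha2\int_M\langle\nabla\varphi,\nabla\rho\rangle+C_0\int_M\varphi .
\]
Moreover $\varphi\le2ku^2\psi^2$, and
\[
\langle\nabla\varphi,\nabla\rho\rangle=-4u\eta\eta'\langle\nabla u,\nabla\rho\rangle-2u^2(\eta'^2+\eta\eta'')\le4ku\psi\eta|\nabla u|+2k^2u^2\psi^2 .
\]
So the first three terms on the right of \eqref{derivative} add up to at most
\begin{multline*}
\int_{B_\tau(r+\ell)}\Big(-\eta^2|\nabla u|^2+2(1+\alpha)ku\psi\eta|\nabla u|+(\alpha k^2+2C_0k)u^2\psi^2\Big)\\
\le Ck^2\int_{B_\tau(r+\ell)}u^2\psi^2,
\end{multline*}
where we used $k\ge1$. By \eqref{trace}, the last term in \eqref{derivative} is at most $\frac12(k^2+c/(T-\tau))E$.

Put $F:=E+a^2\sup_{[s,t]}V(\cdot,r+\ell)$. Since $u\le1$ and $\psi^2\le2\eta^2+2a^2$, we obtain
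\[
-F'\le\Big(C'k^2+\frac c{2(T-\tau)}\Big)F,\qquad\text{and hence}\qquad F(s)\le2^{c/2}e^{C'k^2\delta}F(t).
\]
The claim follows from $E(s)\ge f(s,r)/4$ and $E(t)\le f(t,r+\ell)$.
\end{proof}

We now iterate this estimate. Fix $s\in[0,T)$ and $r_0\ge2$, and let $\eps:=1/(10(C_2+1))$. Starting from $t_0:=s$ and $r_0$, we define
\[
t_{n+1}:=t_n+\delta_n,\qquad r_{n+1}:=r_n+\ell_n
\]
in two stages. In the first stage we take
\[
\ell_n:=r_n,\qquad\delta_n:=\frac{\eps r_n}{\sqrt{h(14r_n)}},
\]
for as long as this value of $\delta_n$ is at most $(T-t_n)/3$. By the integral condition in \eqref{trace} and the monotonicity of $h$, the series $\sum_n2^n/\sqrt{h(14\cdot2^nr_0)}$ diverges. So there is a first index $N\ge0$ at which the requirement fails. For $n\ge N$ we take
\[
\ell_n:=(11/12)^{n-N}r_N,\qquad\delta_n:=(T-t_n)/3=(2/3)^{n-N}\delta_N .
\]
Thus $t_n\uparrow T$ and $r_n\le13r_N$. Put
\[
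k_n:=\eps\ell_n/\delta_n,\qquad Q_n:=\ell_n^2/\delta_n,\qquad R_n:=r_{n+1}+1,
\]
so that $k_n\ell_n=\eps Q_n$ and $k_n^2\delta_n=\eps^2Q_n$.

\begin{lemma}\label{sequence}
We have $\eps Q_0\ge r_0$, and for all $n\ge0$
\[
k_n^2\ge h(R_n),\qquad Q_{n+1}\ge\frac54Q_n,\qquad\frac{R_n}{\sqrt{\delta_n}}\le\frac{14Q_n}{\sqrt{Q_0}} .
\]
\end{lemma}

\begin{proof}
Let $j:=\min\{n,N\}$, so that $R_n\le14r_j$. For $n<N$ we have $k_n^2=h(14r_n)$. The choice of $N$ gives $k_N^2>h(14r_N)$, and from then on $k_n$ increases. This proves the first inequality and $\eps Q_0=k_0r_0\ge r_0$.

For $n<N$ we have $\ell_{n+1}=2\ell_n$ and $k_{n+1}\ge k_n$, so $Q_{n+1}\ge2Q_n$. For $n\ge N$ we have $Q_{n+1}/Q_n=121/96\ge5/4$. Finally,
\[
\frac{r_j}{\sqrt{\delta_n}}=\sqrt{Q_j}\,(3/2)^{(n-j)/2}\le\sqrt{Q_j}\,(5/4)^{n-j}\le\frac{Q_n}{\sqrt{Q_j}}\le\frac{Q_n}{\sqrt{Q_0}} .\qedhere
\]
\end{proof}

Let $\tau\in[t_n,t_{n+1}]$. Then $\tau+\delta_n\le T-\delta_n$, so we can apply Proposition~\ref{local} on $[\tau,\tau+\delta_n]$ with $R=R_n$ and the constant function $\kappa=\frac12(k_n^2+c/\delta_n)$. Using $R_n^3\le\exp(3\sqrt T R_n/\sqrt{\delta_n})$ and Lemma~\ref{sequence}, we get
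\[
V(\tau,r_{n+1})\le C\exp\left(\frac{CQ_n}{\sqrt{Q_0}}+\frac{\eps^2Q_n}2\right),
\]
with $C$ independent of $n$ and $r_0$. If $r_0$ is large, then for all $n$ the right-hand side is at most $e^{\eps Q_n}$, and also $C_2\le e^{\eps^2Q_n}$. Lemma~\ref{energy} then yields
\[
f(t_n,r_n)\le e^{\eps Q_n/10}\left(f(t_{n+1},r_{n+1})+e^{-\eps Q_n}\right).
\]
Since $Q_0+\dots+Q_n\le5Q_n$, it follows that
\begin{equation}\label{iterated}
f(s,r_0)\le e^{\eps Q_n/2}f(t_{n+1},r_{n+1})+\sum_{j=0}^ne^{-\eps Q_j/2}.
\end{equation}

Let $n\to\infty$. The radii $r_n$ are bounded and $T-t_{n+1}=2\delta_n$ for $n\ge N$. So Lemma~\ref{regular} gives $f(t_{n+1},r_{n+1})\le Ce^{-1/(C\delta_n)}$, where now $C$ may depend on $r_0$. As $Q_n=\ell_n^2/\delta_n$ and $\ell_n\to0$, the first term in \eqref{iterated} tends to zero. Therefore
\[
f(s,r_0)\le\sum_{j=0}^\infty\exp\left(-\tfrac12(5/4)^jr_0\right).
\]
The right-hand side tends to zero as $r_0\to\infty$, while the left-hand side is non-decreasing in $r_0$. Hence $u(s,\cdot)=0$. \hfill$\Box$

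\section{Proof of Theorem~\ref{example}: An exploding Brownian motion}

We construct a warped product in which a narrow well travels to infinity in finite time. The distance from the particle to the well behaves roughly like a Bessel process of dimension $1-\gamma<0$, so the particle is carried along. We must also make sure that no point of $M$ is carried along, since the family of metrics would then fail to be smooth.

Again $m=d-1$, and now $m\ge2$. By the assumption on $p$ we can choose $\beta\in(1,\gamma)$ and $q>1$ with
\begin{equation}\label{exponents}
(\beta-1)\,p/2>q\beta+1 .
\end{equation}
In particular $p/2>q$. Choose a smooth $1$-periodic function $\theta:\R\to[0,1]$ with
\[
\theta(0)=0,\qquad\mu:=\gamma\int_0^1(2\theta-1)-\beta>0,
\]
and a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
a:=\frac{(1-\alpha)m}{2\alpha},\qquad N:=\frac{(m+|a|)p}4 .
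\]
There are two further parameters $z_0$ and $K$, both to be chosen large. Constants $C$ do not depend on them.

Let $z(t)$ solve $\dot z=z^q$, $z(0)=z_0$. It blows up at a finite time $T_0$, and we put $T:=T_0+1$. The well has position $z(t)$ and width $\lambda(t):=z(t)^{-p/2}$. For $t<T_0$ define
\[
\omega(t,y):=\frac{\theta(\log y)}y\,\chi\Big(\frac y{\lambda(t)}\Big)\big(1-\chi(y)\big)\quad(y>0),\qquad\omega(t,y):=0\quad(y\le0).
\]
For $r\in\R$ we write $y=z(t)-r$ and, with a prime denoting $\partial_r$, set
\begin{align*}
w(t,r)&:=-K-N\log(1+r^2)+a\int_y^\infty\omega(t,\tilde y)\,d\tilde y,\\
v(t,r)&:=-\frac\alpha2\left(w'(t,r)+\frac1m\int_{-\infty}^rw'(t,\tilde r)^2\,d\tilde r\right).
\end{align*}
For $t\ge T_0$ we use the same formulae with $\omega=0$. Since $\omega$ vanishes for $y\ge2$ and $z(t)\to\infty$, the functions $w$ and $v$ are smooth on $[0,T]\times\R$. Note that $v$ does not depend on $K$.

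For $t<T_0$ we have $0\le\omega\le1/\lambda$, $|\partial_y\omega|\le C/\lambda^2$ and
\[
\int\omega\,dy\le\log\frac2\lambda,\qquad\int\omega^2\,dy\le\frac1\lambda,\qquad\int|\partial_t\omega|\,dy\le Cz^{q-1}.
\]
Together with $z^q\le1/\lambda$ this gives
\begin{equation}\label{size}
|w'|+|v|\le C/\lambda,\qquad|w''|+|v'|+|\partial_tw|\le C/\lambda^2=Cz^p .
\end{equation}
Where $r<z(t)-2$ or $t\ge T_0$, the left-hand sides are bounded by $C$. Elsewhere $z\le r+2$. Hence, on all of $[0,T]\times\R$,
\begin{equation}\label{growth}
|\partial_tw|+|vw'|+|w''|+w'^2+|v'|\le C(1+r^2)^{p/2}.
\end{equation}
In the same way $w\le C-K-(N-|a|p/4)\log(1+r^2)$, that is,
\begin{equation}\label{thin}
e^{-2w/m}\ge e^{2(K-C)/m}(1+r^2)^{p/2}.
\end{equation}

\begin{lemma}\label{flow}
If $z_0$ is large, every solution of $\dot r=v(t,r)$ extends to $[0,T]$. Thus $v$ generates a smooth family $(\Phi_t)_{t\in[0,T]}$ of diffeomorphisms of $\R$ with $\Phi_0=\mathrm{id}$.
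\end{lemma}

\begin{proof}
The smooth function $v$ is bounded on $[T_0,T]\times\R$ and on $[0,T']\times\R$ for each $T'<T_0$. So it suffices to show that solutions stay bounded as $t\uparrow T_0$. They are bounded below, because $v$ is bounded for $r<z_0-2$.

For the upper bound we use $v\le C_*(1+\omega(t,y))$, where $C_*$ is independent of $z_0$, and we take $z_0^q>C_*$. Let $y(t)=z(t)-r(t)$. If $y(t)\le0$ for all $t<T_0$, then $\dot r\le C_*$ and $r\ge z$, which is impossible. So $y(t_1)>e^{-j}$ for some $t_1<T_0$ and some integer $j$. At $y=e^{-j}$ we have $\omega=0$, and hence $\dot y\ge z^q-C_*>0$. Therefore $y>e^{-j}$ on $[t_1,T_0)$, and there $\dot r\le C_*(1+e^j)$.
\end{proof}

Let $\Phi_t$ act on the first factor of $M=\R\times S^m$, and define
\[
g(t):=\Phi_t^*\left(dr^2+e^{2w(t,r)/m}g_{S^m}\right),
\]
where $g_{S^m}$ is the unit round metric. This is a smooth family of complete metrics.

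\begin{lemma}
If $K$ is large, then \eqref{super} holds. Moreover $|\partial_tg|\le C'(1+\rho^p)$ for some constant $C'$.
\end{lemma}

\begin{proof}
Both $\partial_tg$ and $\Ric$ are diagonal with respect to the splitting into radial and spherical directions. In the coordinate $r$ their eigenvalues are
\[
\begin{array}{c|c|c}
&\text{radial}&\text{spherical}\\ \hline
\partial_tg&2v'&\frac2m(\partial_tw+vw')\\[3pt]
\Ric&-w''-\frac1mw'^2&(m-1)e^{-2w/m}-\frac1m(w''+w'^2)
\end{array}
\]
In the radial direction \eqref{super} holds with equality, by the definition of $v$. In the spherical directions it holds for large $K$, by \eqref{growth}, \eqref{thin} and $m\ge2$. The last claim follows from \eqref{growth}, because $r$ is $1$-Lipschitz and the $r$-coordinate of $\Phi_t(o)$ is bounded on $[0,T]$.
\end{proof}

It remains to study Brownian motion. By It\^o's formula, the $r$-coordinate $R_t$ of $\Phi_t(X_t)$ satisfies
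\[
dR_t=dW_t+b(t,R_t)\,dt,\qquad b:=v+\frac{w'}2=\frac{1-\alpha}2w'-\frac\alpha{2m}\int_{-\infty}^rw'^2,
\]
where $W$ is a one-dimensional Brownian motion. By \eqref{size}, $|b|\le C/\lambda$, so there is no explosion before $T_0$. We start from $R_0=z_0$ and put $Y_t:=z(t)-R_t$. The space-time generator of $Y$ is
\[
\mathcal L=\partial_t+\tfrac12\partial_y^2+(z^q-b)\,\partial_y .
\]

\begin{lemma}\label{trap}
Let $y_*(t):=\mu/(8z(t)^q)$, and let $\tau$ be the first time $t<T_0$ at which $Y_t=y_*(t)$, with $\tau=\infty$ if there is none. Then $P[\tau<T_0]\to0$ as $z_0\to\infty$.
\end{lemma}

\begin{proof}
For large $z_0$ we have $4\lambda<y_*\le1$. If $2\lambda\le y\le1$, then $\omega=\theta(\log y)/y$, and
\[
\int_{-\infty}^rw'^2\le a^2\int_y^\infty\omega^2+C\int\omega+C\le\frac{a^2}y+C\log z .
\]
The choice of $a$ gives $\frac{1-\alpha}2a=\gamma$ and $\frac\alpha{2m}a^2=\frac\gamma2$. So for such $y$ and large $z_0$,
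\begin{equation}\label{drift}
z^q-b\le2z^q-\frac{\gamma\,(2\theta(\log y)-1)}{2y}.
\end{equation}

Define $\phi$ on $[0,\infty)$ by $\phi(0)=0$ and
\[
\phi_y(y)=\exp\left(\int_0^{\log y}\big(\gamma(2\theta(x)-1)-\mu\big)\,dx\right).
\]
The integrand is periodic with mean $\beta$. Hence $\phi_y$ is comparable to $y^\beta$, $\phi$ is comparable to $y^{\beta+1}$, and $|\phi_{yy}|\le Cy^{\beta-1}$. By \eqref{drift}, for $2\lambda\le y\le y_*$,
\[
\mathcal L\phi\le\Big(2z^q-\frac\mu{2y}\Big)\phi_y\le-2z^q\phi_y .
\]

Now put
\[
\Psi(t,y):=z^{q(\beta+1)}\,\phi(y)\,\chi\Big(\frac y{2\lambda}\Big),
\]
which we take to be $0$ for $y\le2\lambda$. For $4\lambda\le y\le y_*$ and large $z_0$,
\[
\mathcal L\Psi\le z^{q(\beta+1)}\left(q(\beta+1)z^{q-1}\phi-2z^q\phi_y\right)\le0,
\]
since $\phi\le C\phi_y$ on $(0,1]$. For $2\lambda\le y\le4\lambda$ we use $z^q+|b|\le C/\lambda$ and $\dot z/z+|\dot\lambda|/\lambda\le C/\lambda^2$, which give
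\[
\mathcal L\Psi\le Cz^{q(\beta+1)}\lambda^{\beta-1}.
\]
Finally $\Psi\ge0$, $\Psi(0,Y_0)=0$ and $\Psi(t,y_*(t))\ge1/C$. Applying It\^o's formula up to $\tau\wedge T'$ and letting $T'\uparrow T_0$, we obtain
\[
P[\tau<T_0]\le C\int_0^{T_0}z^{q(\beta+1)}\lambda^{\beta-1}\,dt=C\int_{z_0}^\infty z^{q\beta-(\beta-1)p/2}\,dz .
\]
By \eqref{exponents} this tends to zero as $z_0\to\infty$.
\end{proof}

Fix $z_0$ so large that $P[\tau=\infty]>0$. On this event $R_t\ge z(t)-1\to\infty$ as $t\uparrow T_0$. By Lemma~\ref{flow}, $\bigcup_{t\le T}\Phi_t(D)$ is compact for every compact $D\subset M$. So $X$ leaves every compact set, and $\zeta=T_0<T$. \hfill$\Box$

\section{Generalisation to non-symmetric diffusions in divergence form}\label{general}

The argument of Section~\ref{proofmain} uses very little about the generator. Consider the diffusion generated by
\[
\tfrac12\Div_{g(t)}\big(A(t)\nabla\,\cdot\,\big)+Z(t),
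\]
where $A$ is a field of $g(t)$-symmetric endomorphisms of $TM$ and $Z$ is a vector field, both smooth on $[0,T]\times M$.

\begin{assump}\label{assumption}
Condition \eqref{trace} holds, and there are constants $\alpha>0$, $K\ge1$ and a locally bounded measurable function $b\ge0$ on $[0,\infty)$ such that
\begin{enumerate}
\item $\partial_tg\le\alpha\Ric+\,b(\rho)g$, and $\int_0^rb\le\sqrt{h(r)}$ for all $r\ge0$;
\item $K^{-1}\le A\le K$ and $|Z|\le\sqrt{h(\rho)}$.
\end{enumerate}
\end{assump}

\begin{theorem}
Under Assumption~\ref{assumption} the diffusion does not explode up to time $T$.
\end{theorem}

\begin{proof}
We list the changes. In Lemma~\ref{comparison}, the bound for $\partial_t\rho$ acquires the term $\frac12\int_0^\rho b$. So \eqref{weak} holds with $C_0+\sqrt{h(\rho)}$ in place of $C_0$.

In Proposition~\ref{local} we add the hypothesis $\delta\sqrt{h(R)}\le R$ and define $L$ by $\frac\alpha mL^2=3R^2/\delta+2C_0R$. The same proof gives the estimate with $R\sqrt{3m/(\alpha\delta)}$ in the exponent. The new hypothesis is satisfied in the iteration, because $\delta_n\sqrt{h(R_n)}\le\delta_nk_n=\eps\ell_n\le R_n$.

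Lemma~\ref{regular} is local and holds for the new generator. In the proof of Lemma~\ref{energy}, $C_0$ is replaced by $C_0+k$. The first two integrands in \eqref{derivative} are now bounded by $-K^{-1}\eta^2|\nabla u|^2$ and $2Kku\psi\eta|\nabla u|$. There is one additional integrand, $2\eta^2u\langle Z,\nabla u\rangle\le2ku\psi\eta|\nabla u|$. Completing the square gives the same estimate with a larger constant $C_2$, and the iteration is unchanged.
\end{proof}

By \eqref{chen}, it follows that under every complete backwards Ricci flow, no uniformly elliptic diffusion in divergence form with a drift of at most linear growth can explode.

\end{document}
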